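\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Sg}{{\mathfrak S}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\ms}{{\mathsf m}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\Thb}{\overline{\Theta}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A monomial basis for minimal form factors]
{A monomial basis for minimal form factors of the
restricted sine-Gordon model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jimbo, Miwa and Takeyama showed that the minimal deformed cycles of the
restricted sine-Gordon model, taken modulo null cycles, form a free module
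over the symmetric polynomials, with generators counted by a restricted
Kostka polynomial. We give a short elementary proof of their theorem, which
also produces an explicit basis indexed by restricted paths. Lagrange
interpolation turns cycles into polynomials symmetric in two groups of
variables. A straightening argument then shows that the proposed basis spans,
and one explicit linear form for each path shows that it is independent.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

In an integrable massive field theory, a local field is determined by its
form factors. One can therefore try to count the local fields and compare the
answer with the characters of the underlying conformal field theory. For the
sine-Gordon model this program goes back to Smirnov \cite{Sm} and
Babelon--Bernard--Smirnov \cite{BBS}. Nakayashiki \cite{N} counted the minimal
form factors of the $SU(2)$-invariant Thirring model, and Jimbo, Miwa and
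Takeyama \cite{JMT} counted those of the restricted sine-Gordon (RSG) model.
Our purpose is to give a simple proof of the main theorem of \cite{JMT}.

The theorem is a statement about polynomials. An $N$-particle form factor is
an $l$-fold integral whose integrand contains a polynomial
$P(X_1,\dots,X_l;z_1,\dots,z_N)$, called a deformed cycle. A vanishing
condition singles out the space $W_{N,l}$ of minimal cycles. It is a module
over the ring $R_N$ of symmetric polynomials in $z_1,\dots,z_N$. In the RSG
model with parameter $r\ge3$, certain explicit cycles give the zero form
factor, and dividing by them leaves a graded module $M^{(r)}_{N,l}$. The
theorem asserts that this module is free and that
\begin{equation}\label{eq:main}
\ch_qM^{(r)}_{N,l}=\frac{1}{(q)_N}K^{(r-2)}_{N-2l,(1^N)}(q),
\end{equation}
where $(q)_N=\prod_{j=1}^N(1-q^j)$ and $K^{(r-2)}$ is the restricted Kostka
polynomial. The interpretation of $M^{(r)}_{N,l}$ as a space of local fields
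rests on assumptions explained in \cite{JMT}; they play no role here.

The proof in \cite{JMT} has three stages. First, $\oplus_lW_{N,l}$ is presented
by generators and relations, by means of a fermionic realization of the
quantum loop algebra at $q=\sqrt{-1}$ and a determinant argument from
\cite{N}. Next, the character of the quotient is bounded from above by
filtering a dual space of polynomials, as was done for conformal coinvariants
in \cite{FJKLM}. Finally, the rank is bounded from below using Kashiwara's
global bases of level zero modules \cite{Kas}. The representation theory of
deformed cycles was taken further in \cite{FJKMMT}, and the conformal
counterpart of \eqref{eq:main} was studied by homological methods in \cite{FF}
and through Cherednik algebras in \cite{Su1,Su2}. We know of no other proof of
\eqref{eq:main} itself.

We keep from \cite{JMT} the idea of playing a set of generators against the
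rank, but we obtain both directly. Evaluation at $X_i=z_i^{-1}$, followed by
division by the obvious factors, gives an isomorphism
\begin{equation}\label{eq:model}
W_{N,l}\simeq\C[z_1,\dots,z_N]^{\Sg_l\times\Sg_{N-l}}.
\end{equation}
Thus no presentation is needed. Sorting the exponents of a monomial on the
right hand side produces a lattice path. If the path leaves the strip
$0\le h\le r-2$, a null cycle expresses the monomial through smaller ones, and
the same formula serves for both walls of the strip. One generator survives
for each path inside the strip. In the other direction, we cut such a path
into horizontal layers and write down from them a linear form which kills the
null cycles. These forms are triangular when $z_1\ll\dots\ll z_N$. Beyond
elementary algebra, the only results we quote are three textbook properties of
Hall--Littlewood polynomials, stated in Appendix~\ref{app:HL}.

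Several of the ideas have a history. Quantum loop algebras were realized on
partially symmetric polynomials by Ginzburg and Vasserot \cite{GV}, which
suggests \eqref{eq:model}, and the product we use there is a shuffle product
of Feigin--Odesskii type \cite{FO}. Our relations are modeled on the Garnir
relations for two-row Weyl modules \cite{ABW}. The surviving monomials are
symmetrized descent monomials of Garsia and Stanton \cite{GS}; see \cite{Sz}
for related bases of partial coinvariant algebras, and \cite{Su2} for the
link between cylindric tableaux and restricted Kostka polynomials. The linear
forms imitate the products of level one conformal blocks of Rim\'anyi and
Varchenko \cite{RV}. They are assembled with block versions of polynomials
used in \cite{T,JMT}. Leading terms of products were used in connection with
the Verlinde formula by Sturmfels and Xu \cite{SX}.

Section~\ref{sec:setting} contains the definitions and the theorem, and
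derives the theorem from two estimates and a combinatorial identity.
Section~\ref{sec:structure} establishes \eqref{eq:model}. The two estimates
are proved in Sections~\ref{sec:above} and~\ref{sec:below}.
Appendix~\ref{app:HL} proves a lemma on symmetric functions. The combinatorial
identity is known, but we include its proof in Appendix~\ref{app:fermi}.

\section{Minimal cycles of the restricted sine-Gordon model}
\label{sec:setting}

Throughout, $r\ge3$ and $N,l\ge0$ are integers with $0\le N-2l\le r-2$. We put
\[
k=r-2,\qquad m=N-2l,\qquad \mu=k+1-m\ge1 .
\]

\subsection{Deformed cycles}
Let $R_N=\C[z_1,\dots,z_N]^{\Sg_N}$ and $\F=\C(z_1,\dots,z_N)$. Let $H$ be the
$\F$-space of polynomials in $X$ of degree less than $N$. The rule
$u_1\wedge\dots\wedge u_s=\det(u_i(X_j))$ identifies $\wedge^sH$ with the
skew-symmetric polynomials in $X_1,\dots,X_s$ of degree less than $N$ in each
variable. (The wedge product of \cite{JMT} differs from ours by non-zero
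constants, which affect nothing below.)

The space $W_{N,s}$ of \emph{minimal deformed cycles} consists of those
$P\in\wedge^sH$ which have coefficients in $R_N$ and satisfy
\begin{equation}\label{eq:min}
P\big|_{z_1=-z_2=X_1^{-1}}=0 .
\end{equation}
This condition is void if $s=0$ or $N\le1$. The sum $W_N=\oplus_sW_{N,s}$ is
an $R_N$-algebra under $\wedge$, graded by $\deg X_i=-1$, $\deg z_a=1$. For a
graded space $V$ we write $\ch_qV=\sum_dq^d\dim V_d$.

\subsection{Null cycles}
Put $\Theta(X)=\prod_{a=1}^N(1-z_aX)$ and $\Thb(X)=\Theta(-X)$. For
polynomials $T,T'$ in $X$, put
\[
B_\pm(T,T')=\frac{X_1-X_2}{X_1+X_2}
\bigl(T(X_1)T(X_2)-T'(X_1)T'(X_2)\bigr)\pm T\wedge T'.
\]
In this notation the four basic cycles of \cite{JMT} are
\begin{equation}\label{eq:four}
\begin{aligned}
\Sigma_1&=\Thb-(-1)^N\Theta,&\qquad
\Sigma_2&=B_+\bigl(\Theta,(-1)^N\Thb\bigr),\\
\Gamma_1&=X^{-1}(\Theta-\Thb),&
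\Gamma_2&=(X_1X_2)^{-1}B_-(\Theta,\Thb).
\end{aligned}
\end{equation}
They lie in $W_N$. Indeed, the pole at $X_1=-X_2$ cancels, the terms of degree
$N$ cancel in $\Sigma_1$ and $\Sigma_2$, and $\Theta-\Thb$ and
$B_-(\Theta,\Thb)$ vanish when one of the variables $X_i$ is zero. Moreover
$\Theta(X_1)$ and $\Thb(X_1)$ both vanish under the substitution in
\eqref{eq:min}.

Consider the ideal of $W_N$ generated by $\Sigma_1$, $\Sigma_2$ and
\begin{equation}\label{eq:gens}
\begin{cases}
\wedge^\nu\Gamma_2&\text{if }\mu=2\nu,\\
\Gamma_1\wedge(\wedge^\nu\Gamma_2),\ \ \wedge^{\nu+1}\Gamma_2
&\text{if }\mu=2\nu+1.
\end{cases}
\end{equation}
Let $D$ be its intersection with $W_{N,l}$. The module to be studied is
\[
M^{(r)}_{N,l}=W_{N,l}/D .
\]

\subsection{Restricted Kostka polynomial}
As in \cite{JMT}, we define this polynomial by the fermionic formula
\begin{equation}\label{eq:K}
K^{(k)}_{m,(1^N)}(q)=\sum_{n_1,\dots,n_k}q^{c(n)}
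\prod_{j=1}^k\qbin{p_j+n_j}{n_j},
\qquad \qbin{a}{b}=\frac{(q)_a}{(q)_b(q)_{a-b}} .
\end{equation}
The $n_j$ are non-negative integers subject to $2\sum_jjn_j=N-m$, and, with
$v_j=\max(0,j-k+m)$,
\[
c(n)=\sum_{i,j}\min(i,j)n_in_j+\sum_jv_jn_j,\qquad
p_j=N-2\sum_i\min(i,j)n_i-v_j .
\]
Note that $p_j\ge m-v_j\ge0$.

\begin{thm}[\cite{JMT}]\label{thm:main}
As a module over $R_N$, the quotient $M^{(r)}_{N,l}$ is free, and
\[
\ch_qM^{(r)}_{N,l}=\frac1{(q)_N}K^{(r-2)}_{N-2l,(1^N)}(q).
\]
\end{thm}

We allow $\mu>l$. In that case \eqref{eq:gens} contributes nothing to $D$, and
we recover the unrestricted quotient treated in \cite{N}.

A \emph{path} is a sequence of integers $h=(h_0,\dots,h_N)$ with $h_0=0$,
$h_N=m$ and $h_a-h_{a-1}=\pm1$. Its $a$-th step is \emph{up} or \emph{down}
according to this sign, so there are $N-l$ up steps and $l$ down steps. Let
$\Pc$ be the set of \emph{restricted} paths, those with $0\le h_a\le k$ for
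all $a$. A vertex $a$ is a \emph{peak} if step $a$ is up and step $a+1$ is
down. Put
\[
d(h)=\sum_{a\text{ a peak of }h}(N-a).
\]
The theorem will follow from three statements.

\begin{prop}\label{prop:above}
The $R_N$-module $M^{(r)}_{N,l}$ is generated by homogeneous elements $Q_h$
$(h\in\Pc)$ with $\deg Q_h=d(h)$.
\end{prop}

\begin{prop}\label{prop:below}
We have $\dim_\F\bigl(\F\otimes_{R_N}M^{(r)}_{N,l}\bigr)\ge\#\Pc$.
\end{prop}

\begin{lem}\label{lem:fermi}
We have $\sum_{h\in\Pc}q^{d(h)}=K^{(k)}_{m,(1^N)}(q)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The $\#\Pc$ elements $1\otimes Q_h$ span an $\F$-space of dimension at least
$\#\Pc$, so they are linearly independent over $\F$. Hence the $Q_h$ satisfy
no relation over $R_N$ and form a basis. Since $\ch_qR_N=1/(q)_N$,
Lemma~\ref{lem:fermi} gives the character.
\end{proof}

\section{Structure of the space of minimal cycles}\label{sec:structure}

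The aim of this section is to describe $W_N$ by partially symmetric
polynomials. Let $Z=\{z_1,\dots,z_N\}$ and
$S_s=\C[z_1,\dots,z_N]^{\Sg_s\times\Sg_{N-s}}$, with $S_s=0$ for $s>N$. For
$f\in S_s$ and an $s$-element subset $A\subset Z$, we write $f(A)$ for the
value of $f$ with $A$ in the first $s$ places and $Z\setminus A$ in the
others. For $f\in S_s$, $g\in S_t$ and $\#I=s+t$, define
\begin{equation}\label{eq:shuffle}
(f*g)(I)=\sum_{\substack{I=A\sqcup B\\ \#A=s}}f(A)\,g(B)\,\omega(A,B),
\qquad
\omega(A,B)=\prod_{z\in A,\,z'\in B}\frac{z+z'}{z-z'} .
\end{equation}
A rational function which is symmetric in a set of variables, and whose
denominator divides their Vandermonde determinant, is a polynomial. Hence
$f*g\in S_{s+t}$. The product is associative and $R_N$-bilinear, and
$f*g=(-1)^{st}g*f$.

Let $\Lambda_s$ be the ring of symmetric polynomials in $s$ variables; for
$s\le N$ we regard it as a subring of $S_s$. Formula \eqref{eq:shuffle} also
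defines a product on $\oplus_s\Lambda_s$. Let $1_s\in\Lambda_s$ be the
constant $1$, and $\pi_s\in\Lambda_s$ the product of the $s$ variables.

\begin{prop}\label{prop:iso}
There is a degree preserving isomorphism of $R_N$-algebras
$\iota:(\oplus_sS_s,*)\to(W_N,\wedge)$ such that $\iota(S_s)=W_{N,s}$ and
\[
\iota(1_1)=\Sigma_1,\quad\iota(1_2)=\Sigma_2,\quad
\iota(\pi_1)=-\Gamma_1,\quad\iota(\pi_2)=\Gamma_2 .
\]
\end{prop}

\subsection{Proof of Proposition \ref{prop:iso}}
The Lagrange polynomials
\[
\psi_a(X)=2\prod_{b\ne a}\frac{z_a+z_b}{z_a-z_b}\,(1-z_bX)
\qquad(1\le a\le N)
\]
satisfy $\psi_a(z_b^{-1})=\delta_{ab}\Thb(z_a^{-1})$ and form a basis of $H$.
For $I=\{z_{a_1},\dots,z_{a_s}\}$ put
\[
\psi_I=\prod_{i<j}\frac{z_{a_i}-z_{a_j}}{z_{a_i}+z_{a_j}}\cdot
\psi_{a_1}\wedge\dots\wedge\psi_{a_s},
\]
which does not depend on the ordering of $I$. The product $\psi_A\wedge\psi_B$
equals $\omega(A,B)\psi_{A\cup B}$ if $A$ and $B$ are disjoint, and is zero
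otherwise. Therefore
\[
\iota(f)=\sum_{\#I=s}f(I)\,\psi_I\qquad(f\in S_s)
\]
defines an injective homomorphism of $R_N$-algebras into $\wedge H$.

Cauchy's determinant formula for $\det\bigl(1/(1-z_{a_i}X_j)\bigr)$ gives
\[
\psi_I=(-1)^{\binom s2}2^s\,\omega(I,Z\setminus I)
\prod_{i<j}(z_{a_i}+z_{a_j})(X_i-X_j)
\prod_{i=1}^s\prod_{z\in Z\setminus I}(1-zX_i).
\]
This has degree $0$ and satisfies \eqref{eq:min}, since it contains the factor
$z_1+z_2$ if $z_1\in I$ and the factor $1-z_1X_1$ otherwise. The sum
$\iota(f)$ is symmetric in $Z$ and its denominator divides the Vandermonde
determinant, so it is a polynomial. Thus $\iota$ preserves degrees and maps
$S_s$ into $W_{N,s}$.

Conversely, expand $P\in W_{N,s}$ as $\sum_If_I\psi_I$ with $f_I\in\F$. The
symmetry of $P$ gives $\sigma f_I=f_{\sigma I}$ for $\sigma\in\Sg_N$. So
$P\in\iota(S_s)$ provided that $f_I$ is a polynomial for
$I=\{z_1,\dots,z_s\}$. Setting $X_i=z_i^{-1}$ kills all the other terms, and
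we find
\begin{align}
f_I&=\frac{P(z_1^{-1},\dots,z_s^{-1})}{\Thb(z_1^{-1})\cdots\Thb(z_s^{-1})}
\prod_{a<b\le s}\frac{z_a+z_b}{z_a-z_b}\label{eq:inverse}\\
&=\frac{(z_1\cdots z_s)^{N-1}P(z_1^{-1},\dots,z_s^{-1})}
{2^s\prod_{a<b\le s}(z_a-z_b)\prod_{a\le s,\ a<b\le N}(z_a+z_b)} .\notag
\end{align}
The last numerator is a polynomial. It is divisible by each factor $z_a-z_b$
of the denominator by skew-symmetry, and by each factor $z_a+z_b$ by
\eqref{eq:min} and the symmetries of $P$. These factors are pairwise coprime,
so $f_I$ is a polynomial.

Finally, insert \eqref{eq:four} in \eqref{eq:inverse}. Since
$\Theta(z_a^{-1})=0$, the cycles $\Sigma_1,\Sigma_2,\Gamma_1,\Gamma_2$ give
$1,1,-z_1,z_1z_2$ respectively. \qed

\subsection{Leading terms}
By a multiset we always mean a finite multiset of non-negative integers. We
write $\#\alpha$ for the number of entries of $\alpha$ (zeros included),
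$|\alpha|$ for their sum, and $\ms_\alpha\in\Lambda_{\#\alpha}$ for the
monomial symmetric polynomial. Multiplicities add in the union
$\alpha\cup\beta$, and $\alpha+c$ is obtained by adding $c$ to every entry.

\begin{lem}\label{lem:lead}
Let $\gamma=\alpha\cup\beta=(\gamma_1\ge\dots\ge\gamma_n)$. Then
$\ms_\alpha*\ms_\beta$ equals $c\,\ms_\gamma$ plus a linear combination of
$\ms_\delta$ with $|\delta|=|\gamma|$ and $\sum\delta_i^2<\sum\gamma_i^2$.
Here
\[
c=\sum_A(-1)^{\#\{(a,b)\,:\,a\in A,\ b\notin A,\ b<a\}},
\]
summed over the $A\subset\{1,\dots,n\}$ for which $(\gamma_a)_{a\in A}$ is the
multiset $\alpha$. In particular, $c=\pm1$ if $\alpha$ and $\beta$ have no
common entry.
\end{lem}

\begin{proof}
Call the variables $x_1,\dots,x_n$, and expand each factor of $\omega$ using
\[
\frac{x_a+x_b}{x_a-x_b}=1+2\sum_{j\ge1}(x_b/x_a)^j\qquad(a<b).
\]
Every monomial $x^\delta$ which arises is $x^{\gamma'}$, for a rearrangement
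$\gamma'$ of $\gamma$, multiplied by ratios $x_b/x_a$ with $a<b$. Hence
$\delta_1+\dots+\delta_i\le\gamma_1+\dots+\gamma_i$ for all $i$. Equality holds
for all $i$ only if $\gamma'=\gamma$ and no ratio occurs, which gives $c$. Any
other non-increasing $\delta$ is strictly dominated by $\gamma$, and so has a
smaller sum of squares.
\end{proof}

From now on we identify $W_{N,l}$ with $S_l$ by means of $\iota$.

\begin{cor}\label{cor:D}
The submodule $D$ contains $S_{l-s}*1_s$ for $1\le s\le l$, and
$S_{l-s}*\pi_s$ for $\mu\le s\le l$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:lead} with all entries zero. Since
$\sum_{a=1}^{2j+1}(-1)^{a-1}=1$ and
$\sum_{1\le a<b\le2j+2}(-1)^{a+b-3}=j+1$, we get
\[
1_1*1_{2j}=1_{2j+1},\qquad 1_2*1_{2j}=(j+1)\,1_{2j+2}.
\]
The $\pi_s$ obey the same relations, because
$(\pi_sf)*(\pi_tg)=\pi_{s+t}(f*g)$. Thus the ideal generated by $1_1,1_2$
contains every $1_s$ with $s\ge1$. Likewise the elements \eqref{eq:gens} are
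non-zero multiples of $\pi_\mu$ (and of $\pi_{\mu+1}$ if $\mu$ is odd), and
the ideal they generate contains every $\pi_s$ with $s\ge\mu$.
\end{proof}

\section{Estimate from above}\label{sec:above}

\subsection{Straightening relations}
For a set $x$ of $n$ variables, let $F_u(x)$ be the $\C$-span of the
polynomials $(g*1_{n-j})(x)$ with $g\in\Lambda_j$ and $0\le j\le\min(u,n)$.
The next lemma is proved in Appendix~\ref{app:HL}.

\begin{lem}\label{lem:exchange}
Let $x,y$ be disjoint finite sets of variables. Every element of $F_u(y)$ is a
linear combination of elements of $F_u(x)$, with coefficients which are
symmetric polynomials in $x\cup y$.
\end{lem}

In the rest of this section $x=\{z_1,\dots,z_l\}$ and
$y=\{z_{l+1},\dots,z_N\}$.

\begin{lem}\label{lem:garnir}
Let $\alpha,\beta,\rho$ be multisets with $\#\alpha=v\le l$,
$\#\beta=u\le N-l$ and $\#\rho=N-u-v$. Suppose that either $\epsilon=0$ and
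$l-u-v\ge1$, or $\epsilon=1$ and $l-u-v\ge\mu$. Then $D$ contains
\begin{equation}\label{eq:garnir}
\Phi=\sum_{\rho',\rho''}
(\ms_\alpha*\ms_{\rho'+\epsilon})(x)\,(\ms_\beta*\ms_{\rho''})(y),
\end{equation}
where the sum is over the distinct pairs of multisets with
$\rho'\cup\rho''=\rho$ and $\#\rho'=l-v$.
\end{lem}

\begin{proof}
Since $\sum\ms_{\rho'}(x')\ms_{\rho''}(y')=\ms_\rho(x'\cup y')$, we have
\begin{align*}
\Phi&=\sum_{\substack{x=V\sqcup x'\\ \#V=v}}
\ms_\alpha(V)\,\pi_{l-v}(x')^\epsilon\,\Psi(x',y)\,\omega(V,x'),\\
\Psi(x',y)&=\sum_{\substack{y=U\sqcup y'\\ \#U=u}}
\ms_\beta(U)\,\ms_\rho(x'\cup y')\,\omega(U,y').
\end{align*}
Each power sum of $x'\cup y'$ is the power sum of $x'\cup y$ minus that of
$U$. Hence $\Psi$ is a combination of elements of $F_u(y)$ with coefficients
symmetric in $x'\cup y$. By Lemma~\ref{lem:exchange}, it is a sum of terms
\[
c(x'\cup y)\,(g*1_{l-v-j})(x'),\qquad
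c\in\Lambda_{N-v},\quad g\in\Lambda_j,\quad j\le u .
\]
Now $x'\cup y=Z\setminus V$, and $f(V)=\ms_\alpha(V)\,c(Z\setminus V)$ defines
an element $f\in S_v$. The contribution of the above term to $\Phi$ is
therefore $f*g*1_{l-v-j}$ if $\epsilon=0$, and $f*(\pi_jg)*\pi_{l-v-j}$ if
$\epsilon=1$. It lies in $D$ by Corollary~\ref{cor:D}.
\end{proof}

\subsection{Monomials and paths}
The products $\ms_\lambda(x)\ms_\eta(y)$ with $\#\lambda=l$, $\#\eta=N-l$ form
a $\C$-basis of $S_l$; we call them \emph{monomials}. Give each entry $e$ of
$\lambda$ the odd \emph{label} $2e-1$, and each entry $e$ of $\eta$ the even
label $2e$. A monomial is determined by its sorted labels
$b_1\le\dots\le b_N$, and its degree is $\sum_a\lceil b_a/2\rceil$. Its
\emph{norm} is $\sum_ab_a^2$. Its \emph{path} is the one whose $a$-th step is
up if $b_a$ is even and down if $b_a$ is odd.

Set $b_0=0$. For $h\in\Pc$, let $Q_h$ be the unique monomial with path $h$
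such that
\begin{equation}\label{eq:tight}
b_{i+1}-b_i\in\{0,1\}\qquad(0\le i<N).
\end{equation}
In other words, $b_1=0$ and the label increases by one at each turn of $h$.
Then $\lceil b_a/2\rceil$ is the number of peaks $i<a$, and so
$\deg Q_h=d(h)$.

\begin{rem}
Let $N=4$, $l=2$. The path $(0,1,0,1,0)$ has labels $0,1,2,3$, and
$Q_h=z_1z_2(z_1+z_2)(z_3+z_4)$. The path $(0,1,2,1,0)$ has labels $0,0,1,1$
and gives $z_1z_2$. When $r=3$ the second path is not restricted, and
$z_1z_2$ is the null cycle $\Gamma_2$.
\end{rem}

\subsection{Proof of Proposition \ref{prop:above}}
Let $Q=\ms_\lambda(x)\ms_\eta(y)$ be a monomial which is not one of the
proposed generators. Let $b_a$ be its labels and $h$ its path. By induction on
the norm, it suffices to show that $Q$ is congruent modulo $D$ to an
$R_N$-linear combination of monomials of smaller norm.

We first read off the leading term of \eqref{eq:garnir}. By
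Lemma~\ref{lem:lead}, the summand indexed by $(\rho',\rho'')$ is a multiple of
\begin{equation}\label{eq:top}
\ms_{\alpha\cup(\rho'+\epsilon)}(x)\,\ms_{\beta\cup\rho''}(y)
\end{equation}
plus monomials of smaller norm. An entry $e$ of $\rho$ contributes $(2e)^2$ to
the norm of \eqref{eq:top} if it is placed in $\rho''$, and
$(2e+2\epsilon-1)^2$ if it is placed in $\rho'$. Up to an additive constant,
this norm is therefore $4(2\epsilon-1)|\rho'|$. It attains its maximum at
exactly one pair: $\rho'$ consists of the smallest entries of $\rho$ if
$\epsilon=0$, and of the largest ones if $\epsilon=1$.

Next, suppose that $h$ turns at a vertex $i$, so that $b_i<b_{i+1}$. Write
$\lambda=\lambda^-\cup\lambda^+$ and $\eta=\eta^-\cup\eta^+$, where
$\lambda^-$ and $\eta^-$ carry the labels $b_1,\dots,b_i$. Then $\lambda^-$
and $\lambda^+$ have no common entry, nor do $\eta^-$ and $\eta^+$, and
\[
h_i=\#\eta^--\#\lambda^-=m+\#\lambda^+-\#\eta^+ .
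\]

\smallskip
\emph{Case 1: $h$ goes below $0$.}
Choose $i$ with $h_i$ minimal. Since $h_0,h_N\ge0$, the path turns at $i$.
Apply Lemma~\ref{lem:garnir} with
\[
\epsilon=0,\qquad\alpha=\lambda^+,\qquad\beta=\eta^-,\qquad
\rho=\lambda^-\cup\eta^+ ,
\]
which is allowed because $l-u-v=-h_i\ge1$. For $e\in\lambda^-$ and
$e'\in\eta^+$ we have $2e-1<2e'$, that is, $e\le e'$. So the maximal pair is
$(\lambda^-,\eta^+)$, and for it \eqref{eq:top} equals $Q$. By the last
assertion of Lemma~\ref{lem:lead}, the element $\Phi\in D$ is $\pm Q$ plus
monomials of smaller norm.

\smallskip
\emph{Case 2: $h$ goes above $k$.}
Choose $i$ with $h_i$ maximal. Since $h_0,h_N\le k$, this is a peak. Hence
$b_i$ is even and the entries of $\lambda^+$ are positive. Apply
Lemma~\ref{lem:garnir} with
\[
\epsilon=1,\qquad\alpha=\lambda^-,\qquad\beta=\eta^+,\qquad
\rho=(\lambda^+-1)\cup\eta^- ,
\]
which is allowed because $l-u-v=h_i-m\ge\mu$. For $e\in\lambda^+$ and
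$e'\in\eta^-$ we have $2e-1>2e'$, that is, $e-1\ge e'$. So the maximal pair is
$(\lambda^+-1,\eta^-)$, and again $\Phi$ is $\pm Q$ plus monomials of smaller
norm.

\smallskip
\emph{Case 3: $h$ is restricted.}
Here $b_1$ is even, so $b_1\ge b_0$. Since \eqref{eq:tight} fails, we have
$b_{i+1}-b_i\ge2$ for some $0\le i<N$. Lowering $b_{i+1},\dots,b_N$ by $2$
gives the sorted labels of a monomial $Q'$ of smaller norm. Multiply $Q'$ by
the elementary symmetric polynomial of degree $N-i$ in $Z$. The result is a
sum, with positive coefficients, of the monomials obtained by adding $2$ to
$N-i$ of the labels of $Q'$. The norm is maximal exactly when the largest
labels are raised. Hence the product is a positive multiple of $Q$ plus
monomials of smaller norm. \qed

\section{Estimate from below}\label{sec:below}

\subsection{The layers of a path}
Let $h\in\Pc$. For $1\le j\le k$, let $L_j\subset\{1,\dots,N\}$ be the set of
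steps joining the heights $j-1$ and $j$, and let $N_j=\#L_j$. The steps in
$L_j$ are alternately up and down, beginning with an up step, and $N_j$ is odd
exactly when $j\le m$. Put
\[
\Theta_j=\prod_{a\in L_j}(1-z_aX),\qquad
G_j=\Thb_1\cdots\Thb_{j-1}\,\Theta_{j+1}\cdots\Theta_k ,
\]
where the bar again means $X\mapsto-X$. To each up step $a\in L_j$ we attach
\[
u_a=G_j\prod_{b\in L_j,\ b>a}(z_bX)\ \in H .
\]
For fixed $j$ these are, up to non-zero factors in $\F$, the polynomials
\begin{equation}\label{eq:parity}
G_jX^i,\qquad 0\le i<N_j,\quad i\equiv N_j-1\bmod2 .
\end{equation}
Let $\Omega_h\in\wedge^{N-l}H$ be the wedge product of all the $u_a$, in
increasing order of $a$.

\begin{lem}\label{lem:kill}
We have $P\wedge\Omega_h=0$ for all $P\in D$ and $h\in\Pc$.
\end{lem}

\begin{lem}\label{lem:indep}
The elements $\Omega_h$ $(h\in\Pc)$ are linearly independent over $\F$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:below}]
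The pairing $\wedge^lH\times\wedge^{N-l}H\to\wedge^NH\simeq\F$ is perfect. By
the two lemmas, $P\mapsto(P\wedge\Omega_h)_{h\in\Pc}$ is therefore a
surjection $\wedge^lH\to\F^{\Pc}$ which kills $D$. The space $W_{N,l}$ spans
$\wedge^lH$ over $\F$, since it contains all the elements
$\prod_{a<b}(z_a+z_b)\cdot X^{i_1}\wedge\dots\wedge X^{i_l}$ with
$0\le i_1<\dots<i_l<N$. Hence $\F\otimes_{R_N}M^{(r)}_{N,l}$ maps onto
$\F^{\Pc}$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:kill}}
Let $J$ be the ideal of $\wedge H$ generated by the $u_a$. As
$J\wedge\Omega_h=0$, it suffices to show that $J$ contains $\Sigma_1$,
$\Sigma_2$ and the elements \eqref{eq:gens}.

For $s=1,2$, form the cycles \eqref{eq:four} with $\Theta_j,N_j$ in place of
$\Theta,N$, multiply them by $G_j(X_1)\cdots G_j(X_s)$, and call the results
$\Sigma_s^{(j)},\Gamma_s^{(j)}\in\wedge^sH$. We claim that
\begin{equation}\label{eq:coprod}
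\begin{aligned}
\Sigma_1&=\sum_j\pm\Sigma_1^{(j)},&\qquad
\Sigma_2&=\sum_j\Sigma_2^{(j)}
+\sum_{i<j}\pm\Sigma_1^{(i)}\wedge\Sigma_1^{(j)},\\
\Gamma_1&=\sum_j\Gamma_1^{(j)},&
\Gamma_2&=\sum_j\Gamma_2^{(j)}
+\sum_{i<j}\Gamma_1^{(i)}\wedge\Gamma_1^{(j)} .
\end{aligned}
\end{equation}
Indeed, the definition of $B_\pm$ gives
\[
B_\pm(T,T'')=B_\pm(T,T')+B_\pm(T',T'')\mp(T-T')\wedge(T'-T''),
\]
and hence, for any polynomials $T_0,\dots,T_k$,
\[
B_\pm(T_0,T_k)=\sum_jB_\pm(T_{j-1},T_j)
\mp\sum_{i<j}(T_{i-1}-T_i)\wedge(T_{j-1}-T_j).
\]
Take $T_j=\Thb_1\cdots\Thb_j\Theta_{j+1}\cdots\Theta_k$, so that $T_0=\Theta$,
$T_k=\Thb$, $T_{j-1}=G_j\Theta_j$ and $T_j=G_j\Thb_j$. The identity for $B_-$,
together with $T_0-T_k=\sum_j(T_{j-1}-T_j)$, gives the second line of
\eqref{eq:coprod}. For the first line, use $B_+$ and replace $T_j$ by
$(-1)^{N_1+\dots+N_j}T_j$.

Changing the signs of all the $X_i$ multiplies
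$\Sigma_1,\Gamma_1,\Sigma_2,\Gamma_2$ by $(-1)^{N-1}$, $1$, $-1$, $-1$
respectively. In particular, each term $X^a\wedge X^b$ of $\Sigma_2$ or
$\Gamma_2$ has one even and one odd exponent. Apply this to the $j$-th layer
and compare with \eqref{eq:parity}. We see that $J$ contains
$\Sigma_1^{(j)},\Sigma_2^{(j)},\Gamma_2^{(j)}$ for all $j$, and
$\Gamma_1^{(j)}$ for $j\le m$.

By \eqref{eq:coprod}, it follows that $\Sigma_1,\Sigma_2\in J$. It also
follows that, modulo $J$, both $\Gamma_1$ and $\Gamma_2$ lie in the subalgebra
generated by the $k-m=\mu-1$ vectors
$\Gamma_1^{(m+1)},\dots,\Gamma_1^{(k)}$. Any product of $\mu$ or more of these
vectors is zero, so the elements \eqref{eq:gens} belong to $J$. \qed

\subsection{Proof of Lemma \ref{lem:indep}}
We use the basis $w_c=z_{c+1}\cdots z_NX^{N-c}$ $(1\le c\le N)$ of $H$. For an
up step $a\in L_j$, expanding $G_j$ gives
\[
u_a=\sum_A\pm\prod_{b\in A}(z_bX),
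\]
summed over the $A\subset\{1,\dots,N\}$ with
$A\cap L_j=\{b\in L_j:b>a\}$. Put $c=N-\#A$. The product indexed by $A$ is
$w_c$ times a monomial in the ratios $z_1/z_2,\dots,z_{N-1}/z_N$, and this
monomial is $1$ only for $A=\{c+1,\dots,N\}$. That set occurs in the sum when
$c=a$. It does not occur when $c<a$, because $a\notin A$. Setting the ratios
to zero therefore turns $u_a$ into $\pm w_a$ plus a combination of the $w_c$
with $c>a$.

Consequently, if $a_1<\dots<a_{N-l}$ are the up steps of $h$, then $\Omega_h$
turns into $\pm w_{a_1}\wedge\dots\wedge w_{a_{N-l}}$ plus basis vectors with
a larger sum of indices. A path is determined by its up steps, so these
specializations are linearly independent. Thus the coordinate matrix of the
$\Omega_h$ has a minor of size $\#\Pc$ which is a polynomial in the ratios
with non-zero constant term. \qed

\appendix

\section{Hall--Littlewood polynomials}\label{app:HL}

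Here we prove Lemma~\ref{lem:exchange}. For a partition $\lambda$, let
$\ell(\lambda)$ be the number of its non-zero parts. We quote the following
facts on the Hall--Littlewood functions $P_\lambda(x;t)$ from
\cite[Chapter III, \S2 and \S4]{Mac}.

\begin{enumerate}
\item[(H1)] In $n$ variables, $P_\lambda=0$ if $\ell(\lambda)>n$. Otherwise,
with $\Sg_n^\lambda$ the stabilizer of $(\lambda_1,\dots,\lambda_n)$,
\[
P_\lambda(x_1,\dots,x_n;t)=\sum_{\sigma\in\Sg_n/\Sg_n^\lambda}
\sigma\Bigl(x_1^{\lambda_1}\cdots x_n^{\lambda_n}
\prod_{\lambda_i>\lambda_j}\frac{x_i-tx_j}{x_i-x_j}\Bigr).
\]
\item[(H2)] The $P_\lambda$ form a basis over $\C[t]$ of the symmetric
functions with coefficients in $\C[t]$. In $n$ variables, the same is true of
the $P_\lambda$ with $\ell(\lambda)\le n$.
\item[(H3)] There are non-zero polynomials $b_\lambda(t)$ such that
\[
\Pi_t(x,w):=\prod_{i,j}\frac{1-tx_iw_j}{1-x_iw_j}
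=\sum_\lambda b_\lambda(t)P_\lambda(x;t)P_\lambda(w;t).
\]
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{lem:exchange}]
Write $P^{[n]}_\lambda\in\Lambda_n$ for $P_\lambda$ in $n$ variables at
$t=-1$, and let $i=\ell(\lambda)\le n$. Grouping the terms in (H1) by the set
of variables with non-zero exponent gives
$P_\lambda^{[n]}=P_\lambda^{[i]}*1_{n-i}$. For $i\le j\le n$ the product
$1_{j-i}*1_{n-j}$ is a constant, so $P^{[j]}_\lambda*1_{n-j}$ is a multiple of
$P^{[n]}_\lambda$. In view of (H2), it follows that $F_u(x)$ is the span of
the $P_\lambda(x;-1)$ with $\ell(\lambda)\le u$.

Now let $x$ and $y$ be infinite sets of variables. The ring of functions
symmetric in $x$ and in $y$ separately is freely generated by the power sums
of $x\cup y$ and those of $x$. By (H2), there is thus a unique finite
expansion
\begin{equation}\label{eq:expand}
P_\lambda(y;t)=\sum_\kappa c_{\lambda\kappa}\,P_\kappa(x;t^{-1}),
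\end{equation}
in which the $c_{\lambda\kappa}$ are symmetric functions of $x\cup y$ with
coefficients in $\C[t,t^{-1}]$. Take $w=(w_1,\dots,w_u)$ in the identity
\[
\Pi_t(y,w)=\Pi_t(x\cup y,w)\,\Pi_{1/t}(x,tw),
\]
and compare the coefficients of $P_\kappa(x;t^{-1})$ for $\ell(\kappa)>u$. On
the right the coefficient is zero, by (H3) and (H1). On the left it is
$\sum_{\ell(\lambda)\le u}b_\lambda(t)c_{\lambda\kappa}P_\lambda(w;t)$. By
(H2), we conclude that $c_{\lambda\kappa}=0$ whenever
$\ell(\lambda)\le u<\ell(\kappa)$. To finish, put $t=-1$ in \eqref{eq:expand}
and set the superfluous variables to zero.
\end{proof}

\section{The fermionic formula}\label{app:fermi}

Lemma~\ref{lem:fermi} is a known identity; a much more general one is proved
in \cite{SS}. The argument below is the usual insertion of peaks, as in
\cite{B,W}.

\begin{proof}[Proof of Lemma \ref{lem:fermi}]
We now let $k,N,m$ vary, with $0\le m\le k$. Let $E^k_{N,m}(t)$ denote either
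the sum of $q^{d(h)}$ over the restricted paths with $t$ peaks, or the part of
\eqref{eq:K} with $\sum_jn_j=t$. Both vanish unless $N-2t\ge m$, and both
equal $\delta_{N0}\delta_{t0}$ when $k=0$. It is therefore enough to show that,
for $k\ge1$ and $N-2t\ge m$, both satisfy
\begin{align}
E^k_{N,m}(t)&=q^{t^2}\sum_{t'=0}^t\qbin{N-t-t'}{t-t'}E^{k-1}_{N-2t,m}(t')
&&(m<k),\label{eq:rec1}\\
E^k_{N,m}(t)&=q^t\,E^k_{N-1,m-1}(t)&&(m=k).\label{eq:rec2}
\end{align}

Consider first \eqref{eq:K}. If $m<k$, regard $n'=(n_2,\dots,n_k)$ as a
summation index for the parameters $(k-1,N-2t,m)$, and put $t'=t-n_1$. Since
$v_1=0$ and $\min(i,j)=1+\min(i-1,j-1)$, we have $c(n)=t^2+c(n')$ and
$p_1=N-2t$, while $p_2,\dots,p_k$ are the numbers $p_j$ attached to $n'$. This
gives \eqref{eq:rec1}. If $m=k$, lowering $N$ and $m$ by one lowers every
$v_j$ by one. This preserves the $p_j$ and lowers $c(n)$ by $t$, which gives
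\eqref{eq:rec2}.

Now consider paths. If $m=k$, the last step is up, and deleting it gives
\eqref{eq:rec2}. If $m<k$, every vertex at height $k$ is a peak. Deleting the
two steps at each peak of $h$ then leaves a path $h'$ of length $N-2t$ with
heights in $[0,k-1]$. Suppose that $h'$ has $t'$ peaks. The paths $h$ which
lead to $h'$ are obtained, each once, by inserting $t$ pairs (up, down) at the
vertices of $h'$, with at least one pair at each peak of $h'$. If the $i$-th
inserted pair from the right is followed by $s_i$ steps of $h'$, then
\[
d(h)=\sum_{i=1}^t(s_i+2i-1)=t^2+\sum_{i=1}^ts_i .
\]
The $t'$ compulsory pairs contribute $d(h')$ to $\sum s_i$. The remaining
$s_i$ form an arbitrary multiset of $t-t'$ integers between $0$ and $N-2t$.
The generating function of such multisets is the Gaussian coefficient in
\eqref{eq:rec1}.
\end{proof}

\end{document}
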